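\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\er}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[The Maxwell operator with partially periodic coefficients]
{The isotropic Maxwell operator with partially periodic coefficients:
absolute continuity at short range and a bound state at long range}
\author{Claude}
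\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider an isotropic Maxwell operator whose coefficients are periodic in
some directions and converge to constants in the others. We show that its
spectrum is purely absolutely continuous as soon as the rate of convergence is
$|x|^{-1-\delta}$ and the coefficients have one derivative in $L^3$. Filonov
and Klopp had obtained this conclusion for $C^2$ coefficients converging faster
than any exponential. We also show that the rate cannot be dispensed with: there
is a smooth medium, periodic in one direction and converging like $|x|^{-1/50}$
in the other two, for which the Maxwell operator has an eigenvalue.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{The main results}

The object of this paper is the self-adjoint operator
\[
M=i\begin{pmatrix}0&\er^{-1}\curl\\-\mu^{-1}\curl&0\end{pmatrix}
\quad\text{in }\mathcal H(\er)\oplus\mathcal H(\mu),
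\]
where $\mathcal H(\er)$ is the space of $u\in L^2(\R^3,\er;\C^3)$ with
$\dv(\er u)=0$. Its domain consists of the fields whose curl is in $L^2$. Let
$d\in\{1,2,3\}$ and $m=3-d$. Points of $\R^3$ are written
$(x,y)\in\R^m\times\R^d$; we set $\Omega=\R^m\times(\R/2\pi\Z)^d$ and
$\jx=(1+|x|^2)^{1/2}$. Our hypotheses on the scalar functions $\er,\mu$ are:
\begin{description}
\item[(H1)] $\er$ and $\mu$ are $2\pi\Z^d$-periodic in $y$;
\item[(H2)] $\er,\mu\in W^{1,3}_{\rm loc}$ and, for each $h>0$, the function
$(|\nabla\er|+|\nabla\mu|)^3$ is integrable over the part of $\Omega$ where it
exceeds $h$;
\item[(H3)] $|\er-\er_0|+|\mu-\mu_0|\le C\jx^{-1-\delta}$ for some positive
constants $\er_0,\mu_0,C,\delta$;
\item[(H4)] $\er,\mu\ge c_0$ for some $c_0>0$.
\end{description}
Hypothesis (H2) holds if $\nabla\er,\nabla\mu\in L^3(\Omega)$. It also holds for
Lipschitz coefficients whose gradients tend to zero, at any rate, as
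$|x|\to\infty$. When $d=3$, (H3) only says that $\er$ and $\mu$ are bounded.

\begin{Th}\label{T1}
If (H1)--(H4) hold, then $M$ has purely absolutely continuous spectrum.
\end{Th}

One would like to replace (H3) by the mere convergence of the coefficients. This
is impossible, even for smooth coefficients with a power rate of convergence.

\begin{Th}\label{T2}
Let $d=1$ and $\mu=1$. There exists $\er\in C^\infty(\R^3)$ satisfying (H1),
(H2), (H4) and
\[
|\partial^\alpha(\er-1)(x,y)|\le C_\alpha\jx^{-1/50}\quad\text{for all }\alpha,
\]
such that $1$ is an eigenvalue of $M$ of infinite multiplicity.
\end{Th}

For $d\in\{1,2\}$, Filonov and Klopp \cite{FK2} proved the conclusion of
Theorem~\ref{T1} when $\er-\er_0$, $\mu-\mu_0$ and their derivatives up to order
two are $O(e^{-a|x|})$ for every $a$. As in their paper \cite{FK1} on the
Schr\"odinger operator, this decay serves to continue the fiber resolvents
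analytically through the continuous spectrum. Under power decay, Filonov
\cite{F21} excluded eigenvalues; for the Schr\"odinger operator his condition is
$|V|\le C|x|^{-\rho}$ with $\rho>1$ (we rely on the account in \cite{BDMY}). We
therefore claim no novelty for the absence of eigenvalues in smooth short-range
media. The main new point of Theorem~\ref{T1} is the absence of singular
continuous spectrum, for which we know of no earlier proof without
super-exponential decay. Periodic backgrounds in the plane are treated in
\cite{HR,F18}.

For $d=3$, absolute continuity is due to Morame \cite{Mo} for smooth coefficients
and to Suslina \cite{Su} for coefficients in $W^{2,3/2}_{\rm loc}$ (see the
discussion in \cite{FP}). Theorem~\ref{T1} lowers this to the scale-invariant
class $W^{1,3}_{\rm loc}\cap L^\infty$. Eigenvalues were known to occur for
non-smooth anisotropic media \cite{De}; the medium of Theorem~\ref{T2} is smooth
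and isotropic.

\smallskip
We now state the two results from which Theorem~\ref{T1} follows. Rescaling the
fields, we may assume that $\er_0=\mu_0=1$. Put
\[
a=\begin{pmatrix}\er&0\\0&\mu\end{pmatrix},\qquad
D=i\begin{pmatrix}0&\curl\\-\curl&0\end{pmatrix}.
\]
The operator $a^{-1}D$ is self-adjoint in $L^2(\R^3,a;\C^6)$, and $M$ is its
restriction to the orthogonal complement of its kernel. The Floquet transform in
$y$ decomposes $a^{-1}D$ into fibers acting on $\Omega$. We write the
quasi-momentum as $(k,k')\in(0,1)\times(0,1)^{d-1}$, \emph{fix $k'$}, and let $k$
take complex values $z$. The fiber of $D$ is then $D(z)=D(0)+zJ$, where $J$ is a
constant Hermitian matrix. Its domain does not depend on $z$, and its symbol is
\[
\begin{pmatrix}0&-\xi\times\\ \xi\times&0\end{pmatrix},\qquad
\xi=(\zeta,n+(z,k')),\quad(\zeta,n)\in\R^m\times\Z^d .
\]
Set $P(z,\la)=D(z)-\la a$. A point $(k,\la)\in(0,1)\times(\R\setminus\{0\})$ is
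called \emph{regular} if
\[
p_n^2:=\la^2-(n+(k,k'))^2\ne0\quad\text{for all }n\in\Z^d .
\]
We shall see that $\ker P(k,\la)$ is finite-dimensional at such points. For
$q\ge1$, let $Z_q$ be the set of regular points at which its dimension is $q$.

\begin{Th}\label{T3}
For every real $\la\ne0$, there is $\tau>0$ such that $P(\frac12+i\tau,\la)$ is
injective.
\end{Th}

\begin{Th}\label{T4}
If $(k_0,\la_0)$ is a non-isolated point of $Z_q$, there are an integer $N\ge1$
and a number $c\ne0$ such that
\[
\la-\la_0=(c+o(1))(k-k_0)^N\quad\text{as }(k,\la)\to(k_0,\la_0)\text{ in }Z_q .
\]
\end{Th}

Theorem~\ref{T3} is the estimate required by the method of Thomas \cite{Th}.
Theorem~\ref{T4} is our substitute for the analyticity of the eigenvalues of the
fibers, which may be embedded. We show that an infinitely flat branch would
produce quasi-modes at $z=k_0+i\tau$ with an error $e^{-c/\tau^2}$. A bounded
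holomorphic determinant in a half-disc cannot be that small.

\begin{Rem}
We do not determine the critical rate of decay. The exponent $1/50$ is not
optimized, and the exponents in $(1/50,1]$ remain undecided. We have no analogue
of Theorem~\ref{T2} for $d=2$.
\end{Rem}

\section{Large complex quasi-momenta: the proof of Theorem~\ref{T3}}

Let $z=\frac12+i\tau$ with $\tau$ large. In this section
$\xi=(\zeta,n+(\frac12,k'))$ is real, and $\xi_*=n_1+\frac12$ is its first
periodic component. Sets of frequencies are measured with the product of the
Lebesgue and counting measures. The Laplacian $-\Delta$ with quasi-momentum
$(z,k')$ has the symbol $p_\tau=|\xi|^2-\tau^2+2i\tau\xi_*$, and
$|p_\tau|\ge\tau$. Define
\[
\|u\|_{X}=\big\||p_\tau|^{1/2}\hat u\big\|,\qquad
s=\frac{\nabla\er}{2\er},\qquad\tilde s=\frac{\nabla\mu}{2\mu}.
\]
The use of such norms, together with an average over large complex frequencies,
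comes from the work of Haberman and Tataru on Calder\'on's problem
\cite{HT,Ha}. Here the direction of the imaginary part is imposed, and we average
over $\tau$ only. The next lemma is a weak form of the reduction used in
\cite{Mo,Su,FK2,FP}.

\begin{Le}\label{L11}
Let $(E,H)\in\ker P(z,\la)$ and $U=(\er^{1/2}E,\mu^{1/2}H)$. Then
$U\in H^1(\Omega)$. For $V\in H^1(\Omega)$, the quantity
$\langle p_\tau\hat U,\hat V\rangle$ is a fixed linear combination of integrals
\[
\int_\Omega g\,\partial_j(U_\alpha\overline{V_\beta})\quad\text{and}\quad
\int_\Omega G\,U_\alpha\overline{V_\beta},
\]
where $g$ is a component of $s$ or $\tilde s$, and
$|G|\lesssim1+|s|^2+|\tilde s|^2$ uniformly in $\tau$.
\end{Le}

\begin{proof}
As $\la\ne0$, the equation gives $\curl E,\dv(\er E)\in L^2(\Omega)$. Put
$\varphi=-(1-\Delta)^{-1}\dv E\in H^1$ and $w=E-\nabla\varphi$. Then
$\dv w=-\varphi$ and $\curl w=\curl E$, so $w\in H^1\subset L^6$. Since
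$\nabla\er\in L^3+L^\infty$, we get $\dv(\er\nabla\varphi)\in L^2$. The operator
$\er^{-1}\nabla\er\cdot\nabla$ is $\Delta$-bounded with relative bound zero.
Hence $-\dv\er\nabla+t\er$ maps $H^2$ onto $L^2$ for large $t$. It is injective
on $H^1$, so $\varphi\in H^2$. The field $H$ is treated in the same way, and
$U\in H^1$.

Write $(\se,\sh)=e^{i(z,k')\cdot y}U$ and $\varkappa=\la\sqrt{\er\mu}$. Locally
in $\R^3$,
\[
\curl\se=s\times\se+i\varkappa\sh,\qquad
\curl\sh=\tilde s\times\sh-i\varkappa\se,\qquad\dv\se=-s\cdot\se .
\]
Therefore $-\Delta\se=\curl(s\times\se)+\nabla(s\cdot\se)+i\curl(\varkappa\sh)$.
Since $\curl s=0$,
\[
\curl(s\times\se)+\nabla(s\cdot\se)
=s\dv\se+s\times\curl\se-(\dv s)\se+2(\se\cdot\nabla)s .
\]
Here $(\partial_js)\se$ means $\partial_j(s\se)-s\,\partial_j\se$, and the
identity follows by mollifying $s$. Using
$\nabla\varkappa=\varkappa(s+\tilde s)$, we arrive at
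\[
-\Delta\se=(\varkappa^2-|s|^2-\dv s)\se+2(\se\cdot\nabla)s
+2i\varkappa(s+\tilde s)\times\sh .
\]
The equation for $\sh$ is obtained by exchanging $s,\se$ with $\tilde s,\sh$ and
changing the sign of $\varkappa$. The lemma is the weak form of these two
equations.
\end{proof}

\begin{Le}\label{L12}
Let $g$ be real, with $\int_{|g|>h}|g|^3<\infty$ for all $h>0$. Then
$\|gu\|\le o(1)\|u\|_X$ as $\tau\to\infty$. Moreover, for each $\beta>0$ there is
a function $\omega\ge0$ such that $T^{-1}\int_T^{2T}\omega(\tau)^2d\tau\to0$ as
$T\to\infty$ and
\[
\Big|\int_\Omega g\,\partial_j(u\bar v)\Big|
\le(C\beta+\omega(\tau))\|u\|_X\|v\|_X ,
\]
with $C$ independent of $\beta$.
\end{Le}

\begin{proof}
Write $u=u^\flat+u^\sharp$, where $u^\sharp$ carries the frequencies
$|\xi|>4\tau$. There $|p_\tau|\asymp|\xi|^2$, so
$\tau\|u^\sharp\|+\|\nabla u^\sharp\|\lesssim\|u\|_X$. Split
$u^\flat=\sum u_\nu$ according to the sets
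\[
A_\nu=\{|\xi|\le4\tau,\ \nu\le|p_\tau|/\tau<2\nu\},\qquad\nu=1,2,4,\dots,
\quad\nu\lesssim\tau .
\]
On $A_\nu$ one has $\big||\xi|-\tau\big|+|\xi_*|\lesssim\nu$, so
$|A_\nu|\lesssim\tau\nu^2$. Consequently
\[
\|u_\nu\|\le(\tau\nu)^{-1/2}\|u_\nu\|_X,\qquad
\|u_\nu\|_\infty\lesssim\nu^{1/2}\|u_\nu\|_X,\qquad
\|u_\nu\|_6\lesssim(\nu/\tau)^{1/6}\|u_\nu\|_X .
\]
With the Sobolev inequality for $u^\sharp$, this gives
$\|u\|_6\lesssim\|u\|_X$. Thus
$\|gu\|\lesssim(\|g1_{|g|>h}\|_3+h\tau^{-1/2})\|u\|_X$, and the first claim
follows by taking $h$ large.

Next, $|\int g\,\partial_j(u\overline{v^\sharp})|$ is at most
\[
\|\nabla u^\sharp\|\,\|gv^\sharp\|+\|g\,\partial_ju^\flat\|\,\|v^\sharp\|
+\|gu\|\,\|\nabla v^\sharp\|=o(1)\|u\|_X\|v\|_X,
\]
because $\|\partial_ju^\flat\|_X\lesssim\tau\|u\|_X$. By symmetry, it remains to
consider the pairs $u_\nu,v_{\nu'}$ with $\nu\le\nu'$. For such a pair, let
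$g_{\nu\nu'}$ be the part of $g$ where $|g|>\beta\nu^{3/4}\nu'^{1/4}$. The rest
of $g$ contributes $O(\beta(\nu/\nu')^{1/4})\|u_\nu\|_X\|v_{\nu'}\|_X$. By
Schur's test, these terms add up to $O(\beta)\|u\|_X\|v\|_X$.

By the Cauchy--Schwarz inequality, $g_{\nu\nu'}$ contributes at most
$C\omega_{\nu\nu'}\|u_\nu\|_X\|v_{\nu'}\|_X$, where
\[
\omega_{\nu\nu'}^2=\frac1{\tau^2\nu\nu'}\int_{|\eta|\le8\tau}
|\eta|^2|\hat g_{\nu\nu'}(\eta)|^2\,|A_\nu\cap(A_{\nu'}+\eta)|\,d\eta .
\]
Let $\tau\in[T,2T]$ and $\xi\in A_\nu\cap(A_{\nu'}+\eta)$. Then
\[
|\xi|\le8T,\qquad|\xi_*|\lesssim\nu,\qquad|\eta_*|\lesssim\nu',\qquad
\big|2\xi\cdot\eta-|\eta|^2\big|\lesssim T\nu' .
\]
These conditions confine $\xi$ to a set of measure $O(\nu T^2\nu'/|\eta|)$.
Indeed, if $|\eta|\lesssim\nu'$, the first two suffice. Otherwise $\eta$ is
transversal to the $\xi_*$-axis, and $\xi$ lies in a slab of width
$O(T\nu'/|\eta|)$; this bound is $\gtrsim1$, so the lattice does not affect the
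count. Each $\xi$ belongs to $A_\nu$ for a set of $\tau$ of length $O(\nu)$.
Hence
\[
\frac1T\int_T^{2T}\omega_{\nu\nu'}^2\,d\tau\lesssim
\nu\int_{|\eta|\le16T}\frac{|\eta|}T\,|\hat g_{\nu\nu'}(\eta)|^2d\eta .
\]
The right-hand side tends to zero and is $O(\nu\|g_{\nu\nu'}\|^2)$. Finally, for
$Y\ge1$, the sum of $\nu$ over the dyadic pairs $\nu\le\nu'$ with
$\nu^{3/4}\nu'^{1/4}<Y$ is
$\lesssim\sum_{\nu\le Y}\nu(1+\log(Y/\nu))\lesssim Y$. Thus
\[
\sum_{\nu\le\nu'}\nu\|g_{\nu\nu'}\|^2\lesssim\beta^{-1}\int_{|g|>\beta}|g|^3<\infty .
\]
By dominated convergence, the mean of $\sum\omega_{\nu\nu'}^2$ over $[T,2T]$
tends to zero. One more application of the Cauchy--Schwarz inequality concludes
the proof.
\end{proof}

To prove Theorem~\ref{T3}, take $\hat V=\hat Up_\tau/|p_\tau|$ in
Lemma~\ref{L11}. Lemma~\ref{L12} gives
$\|U\|_X^2\le(C\beta+\omega(\tau))\|U\|_X^2$, where $\omega$ is independent of
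$U$ and its mean square over $[T,2T]$ tends to zero. We choose first $\beta$ and
then $\tau$ so that $C\beta+\omega(\tau)<1$. Then $U=0$.\qed

\section{Proof of Theorems~\ref{T4} and \ref{T1}}

Let $\rho=\jx^{-(1+\delta)/2}$ and $b=a-1=\rho^2b_1$; by (H3), $b_1$ is bounded.
Let $L^2_\sigma$ and $H^2_\sigma$ be the spaces with weight $\jx^\sigma$. We use
two theorems of Agmon \cite[Theorems 4.1 and 3.2]{Ag}, valid in $\R^m$ for
$\sigma>1/2$.
\begin{itemize}
\item[(A1)] As an operator from $L^2_\sigma$ to $H^2_{-\sigma}$, the resolvent of
$-\Delta$ extends norm-continuously to $(0,\infty)$ from either half-plane.
\item[(A2)] If $f\in L^2_\sigma$ and $\hat f$ vanishes on the sphere
$|\zeta|=p>0$, then $(-\Delta-p^2\mp i0)^{-1}f\in H^2_{\sigma-1}$.
\end{itemize}

The resolvent $R(z,w)=(D(z)-w)^{-1}$ is the Fourier multiplier
\begin{equation}\label{res}
\frac{B(\xi,w)}{\xi^2-w^2},\qquad
B(\xi,w)=\begin{pmatrix}w-w^{-1}\xi\xi^t&-\xi\times\\
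\xi\times&w-w^{-1}\xi\xi^t\end{pmatrix},\qquad\xi^2=\xi\cdot\xi .
\end{equation}
It is bounded in each of the following regimes:
\[
\text{(I) }z\text{ real},\ \im w>0;\qquad
\text{(II) }0<\re z<1,\ \im z>0,\ w\in\R\setminus\{0\}.
\]
In (II), this is because $\im\xi^2=2(n_1+\re z)\im z\ne0$. In both regimes we set
\[
F(z,w)=I-w\rho R(z,w)\rho b_1 .
\]
If $u$ is in the domain of $D(z)$, then
\begin{equation}\label{FP}
F(z,w)\rho u=\rho R(z,w)P(z,w)u .
\end{equation}

Near a regular point, the Fourier mode (or \emph{channel}) $n$ is called open if
$p_n^2>0$, and closed otherwise. If $m=0$, all channels count as closed. Finitely
many channels are open. For small $t_1>0$, the symbol \eqref{res} in the closed
channels, and $B/(1+\zeta^2)$ in the open ones, are holomorphic and uniformly
bounded for $|\im\zeta|<t_1$. Between two unit cubes at distance $\varrho$, such
multipliers have norm $O(e^{-3t_1\varrho/4})$. So they are bounded on
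$L^2(W^2dx\,dy)$, with a bound depending only on $C_0$, whenever
\begin{equation}\label{wt}
W(x)\le C_0e^{t_1|x-x'|/2}W(x')\quad\text{for all }x,x'.
\end{equation}

\begin{Le}\label{L21}
Near a regular point, $\rho R\rho$ extends norm-continuously to real $(z,w)$ from
either regime. The operator $F$ and its boundary values are Fredholm of index
zero.
\end{Le}

\begin{proof}
In an open channel, $\im(w^2-(n+(z,k'))^2)$ has a fixed sign in each regime, so
(A1) applies. The closed channels are holomorphic.

Let $G$ be the multiplier $\xi\xi^t/(1+|\xi|^2)$, with $\xi=(\zeta,n)$, acting on
both fields; thus $0\le G\le1$. The symbol of $wR+G$ tends to zero at infinity,
so $\rho(wR+G)\rho$ is compact, and so are its limits. Hence $F$ is a compact
perturbation of $I+\rho G\rho b_1$. This operator is invertible because
$I+G^{1/2}bG^{1/2}\ge\min(1,c_0)$ is.
\end{proof}

\begin{Le}\label{L22}
Let $(k_0,\la_0)$ be regular and $c>0$. It is impossible to have, for all small
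$\tau>0$, a vector $f_\tau\ne0$ with
$\|F(k_0+i\tau,\la_0)f_\tau\|\le e^{-c/\tau^2}\|f_\tau\|$.
\end{Le}

\begin{proof}
Write $F(z)=F(z,\la_0)$ in regime (II). If $F(z)f=0$, then
$u=\la_0R\rho b_1f$ satisfies $\rho u=f$ and $P(z,\la_0)u=0$. By Theorem~\ref{T3}
and the analytic Fredholm theorem, $F(z)$ is therefore invertible outside a
discrete subset of the half-strip.

Choose $K$ of finite rank such that $F(k_0+i0)+K$ is invertible. In a small
half-disc centered at $k_0$, the function
$\mathfrak d(z)=\det(I-K(F(z)+K)^{-1})$ is holomorphic, bounded and not
identically zero, and $\|F(z)^{-1}\|\le C/|\mathfrak d(z)|$. If the $f_\tau$
existed, $\mathfrak d(k_0+i/\omega)$ would be bounded in a half-plane
$\re\omega>\omega_0$ and $O(e^{-c\omega^2})$ on the real axis. By the
Phragm\'en--Lindel\"of principle, it would vanish identically.
\end{proof}

We denote by $R_+$ and $F_+$ the boundary values from regime (I). At a regular
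point, $\la$ is not an eigenvalue of $D(k)$, so $\eta R(k,\la+i\eta)\to0$
strongly as $\eta\downarrow0$. Hence \eqref{FP} holds for $F_+$ and $R_+$
whenever $P(k,\la)u\in\rho L^2$.

\begin{Le}\label{L23}
At a regular point, $\ker F_+=\rho\ker P(k,\la)$, and the elements of
$\ker P(k,\la)$ belong to every $L^2_\sigma$. If this kernel is trivial, the
spectrum of $a^{-1}D(k)$ is absolutely continuous near $\la$.
\end{Le}

\begin{proof}
The inclusion $\supset$ follows from \eqref{FP}. Let $F_+\rho u=0$ with
$\rho u\in L^2$. Then $u=R_+g$, where $g=\la bu\in L^2_{(1+\delta)/2}$. As $b$ is
real, $\im\langle R_+g,g\rangle=0$. On the sphere $\xi^2=\la^2$, the matrix
$B/2\la$ is the orthogonal projector onto the eigenspace of the symbol of $D(k)$
for the eigenvalue $\la$. So $\im\langle R_+g,g\rangle$ is a sum of positive
multiples of $\int_{|\zeta|=p_n}|B\hat g_n|^2$ over the open channels, and each
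$B\hat g_n$ vanishes on its sphere. Suppose that $g\in L^2_\sigma$ with
$\sigma>1/2$. Applying (A2) to $(1-\Delta_x)^{-1}Bg_n$, we get
$u\in L^2_{\sigma-1}$, whence $g\in L^2_{\sigma+\delta}$. By iteration, $u$
belongs to every $L^2_\sigma$, and $P(k,\la)u=0$.

If $F_+$ is invertible, then $\rho P(k,w)^{-1}\rho=F(k,w)^{-1}\rho R(k,w)\rho$ is
bounded for $w$ near $\la$ with $\im w>0$. Since the resolvent of $a^{-1}D(k)$ is
$P(k,w)^{-1}a$, the last claim follows.
\end{proof}

The next estimate loses only half a power of $\jx$; this is what will produce the
error $e^{-c/\tau^2}$. Put $t_0=t_1/8$ and
$\|u\|_t=\|\jx^{1/2}e^{t|x|}u\|$.

\begin{Le}\label{L24}
Let $u$ be in the domain of $D(k)$, and let $u$ and $D(k)u$ belong to every
$L^2_\sigma$. Uniformly for $(k,\la)$ near a regular point and
$t\in[t_0,2t_0]$,
\[
\|u\|_t\le C\|\jx e^{t|x|}P(k,\la)u\|+C\|\rho u\| .
\]
\end{Le}

\begin{proof}
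For $m=0$ there is nothing to prove. Otherwise we start from the inequality
\cite[Proposition 14.7.1]{Ho}
\begin{equation}\label{carl}
2p^2\nu\int|x|^\nu|v|^2\le\int|x|^{\nu+2}|(\Delta+p^2)v|^2,\qquad
\nu>0,\quad v\in C_0^\infty(\R^m\setminus\{0\}).
\end{equation}
(In the variable $\log|x|$, and after conjugation by $|x|^{(\nu+m-2)/2}$, the
operator $|x|^2(\Delta+p^2)$ has the antisymmetric part
$-\nu\partial_{\log|x|}$. Its commutator with the symmetric part gives
\eqref{carl}, also for $m=1$.) Let $e_N(s)=\sum_{\nu\le N}s^\nu/\nu!$ and
\[
W_-^2=\jx\,e_{N-1}(2t|x|),\qquad W_+^2=\jx^2e_N(2t|x|).
\]
These weights satisfy \eqref{wt} and $W_-\le W_+\le C\jx W_-$, uniformly in $N$.

Let $f=(D(k)-\la)u$. The closed channels of $u$ satisfy
$\|W_-u_{\rm closed}\|\lesssim\|W_-f\|$. In an open channel, put
$v=(1-\Delta_x)^{-1}u_n$ and $g=(1-\Delta_x)^{-1}Bf_n$. Then
\[
(-\Delta_x-p_n^2)v=g,\qquad u_n=g+(1+p_n^2)v .
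\]
Cut off $v$ near $x=0$; by density, \eqref{carl} applies to the result. Multiply
by $(2t)^\nu/\nu!$ and sum over $1\le\nu\le N$. This gives
\[
\|W_-v\|\lesssim\|W_+g\|+\|v\|_{H^1(|x|<1)}\lesssim\|W_+f\|+\|\rho u\| .
\]
Altogether, $\|W_-u\|\lesssim\|W_+f\|+\|\rho u\|$. Now $f=P(k,\la)u+\la bu$ and
$W_+|b|\lesssim\jx^{-\delta}W_-$. So the contribution of $bu$ is absorbed by the
left-hand side for large $|x|$, and by $\|\rho u\|$ elsewhere, uniformly in $N$.
Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $P_0=P(k_0,\la_0)$, and let $\Pi$ be the projector onto $\ker P_0$ that is
orthogonal in $L^2(\Omega,a)$. By Lemmas~\ref{L21} and \ref{L23},
$\|\rho u\|\lesssim\|F_+\rho u\|+\|\Pi u\|$. Combining this with \eqref{FP} and
Lemma~\ref{L24}, we get, for $u$ as in that lemma,
\begin{equation}\label{loss}
\|u\|_t\le C(t'-t)^{-1/2}\|P_0u\|_{t'}+C\|\Pi u\|,\qquad t_0\le t<t'\le2t_0 .
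\end{equation}
Let $(k,\la)\in Z_q$ be close to $(k_0,\la_0)$, and put $h=k-k_0$. If
$u\in\ker P(k,\la)$, then $\|u\|_{2t_0}\lesssim\|u\|_{t_0}<\infty$ by
Lemma~\ref{L24}, and
\begin{equation}\label{eig}
P_0u=-hJu+(\la-\la_0)au .
\end{equation}
By \eqref{loss}, $\|u\|_{t_0}\lesssim\|\Pi u\|$. Both kernels have dimension $q$,
so $\Pi$ maps one onto the other. Fix $u_0\in\ker P_0$ with
$\langle au_0,u_0\rangle=1$, and choose $u\in\ker P(k,\la)$ with $\Pi u=u_0$.
Taking the scalar product of \eqref{eig} with $u_0$, we find
\begin{equation}\label{FH}
\la-\la_0=h\langle Ju,u_0\rangle .
\end{equation}

Assume that the theorem fails. We claim that there are $u_1,u_2,\dots$ such that
$\Pi u_j=0$, $P_0u_j=-Ju_{j-1}$ and, for all $N\ge0$ and $t<2t_0$,
\begin{equation}\label{taylor}
\Big\|u-\sum_{j\le N}h^ju_j\Big\|_t=O(h^{N+1}).
\end{equation}
For $N=0$, this follows from \eqref{loss}--\eqref{FH}. Suppose that it holds for
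$N$. For $j<N$, we have
$\langle Ju_j,u_0\rangle=-\langle P_0u_{j+1},u_0\rangle=0$. So \eqref{FH} gives
$\la-\la_0=\langle Ju_N,u_0\rangle h^{N+1}+O(h^{N+2})$, and the first coefficient
vanishes by our assumption. The remainder
$r=h^{-N-1}(u-\sum_{j\le N}h^ju_j)$ then satisfies $\Pi r=0$ and
$P_0r=-Ju_N+O(h)$ in each norm $\|\cdot\|_t$, $t<2t_0$. By \eqref{loss}, $r$ is
Cauchy as $h\to0$, and $r=u_{N+1}+O(h)$ for some $u_{N+1}$. As $P_0$ is closed,
$P_0u_{N+1}=-Ju_N$. This proves the claim.

Applying \eqref{loss} $N$ times with $t'-t=t_0/N$, we obtain
$\|u_N\|_{t_0}\le(C_1\sqrt N)^N$. For small $\tau$, let
$N=\lfloor(eC_1\tau)^{-2}\rfloor$ and $U=\sum_{j\le N}(i\tau)^ju_j$. Then
$\Pi U=u_0$, so $\|\rho U\|\gtrsim1$, while
\[
\|P(k_0+i\tau,\la_0)U\|_{t_0}=\tau^{N+1}\|Ju_N\|_{t_0}\lesssim e^{-N}.
\]
In view of \eqref{FP} and Lemma~\ref{L21}, the vectors $f_\tau=\rho U$ contradict
Lemma~\ref{L22}.
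\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\Lambda\subset\R\setminus\{0\}$ be a Borel set of measure zero. We first
show that the set of $k$ such that $(k,\la)\in Z_q$ for some $\la\in\Lambda$ is
null. By Theorem~\ref{T4}, $Z_q$ is a countable union of bounded sets, on each of
which
\begin{equation}\label{two}
C^{-1}|k-\tilde k|^N\le|\la-\tilde\la|\le C|k-\tilde k|^N
\end{equation}
for all pairs of points, with fixed $C$ and $N$. The closure of such a set is a
graph over a compact set $K$, and it still satisfies \eqref{two}. If $N=1$, then
$k$ is a Lipschitz function of $\la$, and the claim follows. Let $N\ge2$, and let
$k<\tilde k$ be in $K$. Join them by a finite increasing chain in $K$ whose steps
are either gaps of $K$ or shorter than $\eta$. Summing the upper bound in
\eqref{two} and letting $\eta\to0$, we get
$|\la-\tilde\la|\le C\,|[k,\tilde k]\setminus K|^N$. The lower bound then gives
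$|[k,\tilde k]\setminus K|\ge C^{-2/N}(\tilde k-k)$. So $K$ has no point of
density, and $|K|=0$.

The set of $k$ such that $(k,\la)$ fails to be regular for some $\la\in\Lambda$
is null as well. By Lemma~\ref{L23}, the spectral projector of $a^{-1}D(k)$ on
$\Lambda$ thus vanishes for almost every $k$. This holds for every $k'$. By
Fubini's theorem, the spectral projector of $a^{-1}D$ on $\Lambda$ is zero.
Since $\ker M=\{0\}$, the theorem is proved.
\end{proof}

\section{A flat band: the proof of Theorem~\ref{T2}}

Oscillating potentials can force a countable family of solutions to decay, as in
\cite{Na}. Here we must do so for a set of quasi-momenta of positive measure. We
use two open channels, in which waves drift in opposite directions along the
$y$-axis. A long weak grating (a \emph{cycle}) moves the wave from the first
channel to the second and back, in such a way that the drifts cancel. The phase
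of the wave then depends slowly on $k$, and a \emph{pulse} of potential can
reduce its amplitude for all $k$ at once. Other pulses remove the accumulated
errors. The notation of this section is independent of that of the previous two.

\subsection{The reduced system}
Let $(r,\varphi)$ be polar coordinates in the $x$-plane. Fix a smooth function
$0\le\chi\le1$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. We take
\[
\er=1+\frac{3(1-\chi(r))}{4r^2}-V,\qquad V=V_0(r)+2V_1(r)\cos y .
\]
All potentials $V_0,V_1$ below are real, smooth, supported in $[3,\infty)$, and
bounded by a small constant $\delta_0$. The field $E=r^{-1/2}u(r,y)\be_\varphi$
satisfies $\dv E=\dv(\er E)=0$. For $u=\sum_nu_n(r)e^{i(k-n)y}$, the equation
$-\Delta E=\er E$ reads
\begin{equation}\label{sys}
-u_n''+(V_*+V_0)u_n+V_1(u_{n-1}+u_{n+1})=(1-(k-n)^2)u_n,\qquad
V_*=\frac{3\chi}{4r^2}.
\end{equation}
We look for real solutions. For $k$ near $1/2$, the channels $n=0,1$ are open,
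and $q_n^2=(k-n)^2-1\ge1$ for the other $n$. Put
\[
p_n=(1-(k-n)^2)^{1/2}\ \ (n=0,1),\qquad\omega=p_1-p_0,\qquad
t=\frac{p_0'}{p_0'-p_1'},\qquad\gamma=(4p_0p_1)^{-1/2}.
\]
At $k=1/2$ one has $\omega=0$, $p_1'=-p_0'>0$, $p_0''+p_1''<0$, $t=1/2$ and
$t'>0$. We may thus fix a small compact interval $I$, slightly to the right of
$1/2$, on which
\[
0<\omega<p_0/10,\quad\omega',t'>0,\quad p_0'<0<p_1',\quad
0<|p_0'+p_1'|\le\omega'/20,\quad|t-\tfrac12|<\tfrac1{50},
\]
and on which $\omega$, $2p_0$, $p_0+p_1$ and $2p_1$ have disjoint ranges. From
now on, implied constants are uniform in $k\in I$ and in $V$.

Let $\mathcal V(r)$ be the Jacobi matrix by which $V$ acts in \eqref{sys}; the
indices $o$ and $c$ refer to the open and closed channels. Let $\mathcal G$ be the
inverse of $-\partial_r^2+V_*+\diag(q_n^2)+\mathcal V_{cc}$ on the half-line
(Friedrichs extension). When $V=0$, its kernel is bounded by $e^{-|r-r'|}$,
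because $V_*\ge0$. By a Neumann series, it is $O(e^{-3|r-r'|/4})$ in general. We
solve the closed equations by $u_c=-\mathcal G\mathcal V_{co}u_o$. There remains
\begin{equation}\label{open}
u_o''+\diag(p_n^2)u_o=\mathcal V_{oo}u_o-\mathcal V_{oc}\mathcal G\mathcal V_{co}u_o,
\qquad r\ge3 .
\end{equation}
Introduce the amplitudes $A_n=(p_nu_n-iu_n')/\sqrt{2p_n}$, $n=0,1$.

\begin{Le}\label{L31}
The solutions of \eqref{open} that are $O(e^{r/2})$ correspond bijectively to the
solutions of a system
\begin{equation}\label{ode}
A_n'=ip_nA_n-\frac{iV_0}{2p_n}(A_n+\bar A_n)-i\gamma V_1(A_{1-n}+\bar A_{1-n})
+(\mathcal NA)_n .
\end{equation}
Here $\mathcal N(r,k)$ is a real-linear map of $\C^2$, each of its
$k$-derivatives is bounded, and
\begin{equation}\label{N}
|\mathcal N(r)|\lesssim|V_1(r)|\int e^{-|r-r'|/4}|V_1(r')|\,dr' .
\end{equation}
Changing $V$ on $[X,\infty)$ changes $\mathcal N(r)$, $r\le X$, by
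$O(e^{-(X-r)/4})$.
\end{Le}

\begin{proof}
Write \eqref{open}, with Cauchy data at $r_*$, as an integral equation. In the
norm $\sup e^{-\beta|r-r_*|}|u_o(r)|$, $\beta\in\{\frac14,\frac12\}$, the
integral operator has norm $O(\delta_0)$, uniformly in $r_*$. So the solution
exists, is unique, and is $O(e^{|r-r_*|/4}|A(r_*)|)$. In particular, the last
term of \eqref{open} at $r_*$ is a linear function of $A(r_*)$. This gives
\eqref{ode} and \eqref{N}. The same estimates hold for $k$ in a complex
neighborhood of $I$, which bounds the derivatives. Finally, a change of $V$ on
$[X,\infty)$ changes the integral operator by $O(e^{-(X-r_*)/4})$, as a map from
the space with $\beta=\frac14$ to that with $\beta=\frac12$.
\end{proof}

Let $T(r,r')$ be the propagator of \eqref{ode}, and let
$T_0(r)=\diag(e^{ip_0r},e^{ip_1r})$. Where $V$ vanishes, $T(r,r')=T_0(r-r')$.

\subsection{Cycles}
As $\omega$ and $t$ are increasing, there is a smooth function $\Phi$ on $[0,1]$,
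with $0<\Phi'<p_0/5$, which has the following property. For each $k\in I$, the
function $\Delta(s)=\Phi'(s)-\omega(k)$ vanishes exactly at
$s_\pm=(1\pm t(k))/2$, these zeros are simple, and $\Delta<0$ between them.
Indeed, one takes for $\Phi'(s)$ a monotone extension of $\omega\circ t^{-1}$,
evaluated at $|2s-1|$. Fix $g\in C_0^\infty(\frac15,\frac45)$ with $0\le g\le1$
and $g=1$ on $[0.22,0.78]$. We say that $[c,c+\ell]$ carries a \emph{cycle} if,
on its middle part $[c+\ell/8,c+7\ell/8]$,
\[
V_0=0,\qquad V_1=2v\,g(s)\cos\phi,\qquad\text{where}\quad
v=\ell^{-2/5},\quad s=(r-c)/\ell,\quad\phi=\ell\Phi(s).
\]

\begin{Le}\label{L32}
For large $\ell$, there are real functions $\sigma_0,\sigma_1$ of $k$, depending
only on $\ell$, with $|\partial_k^i\sigma_n|\le C_i\ell^{4i/5}$ for $i\ge1$, such
that, for every cycle of length $\ell$,
\[
T_0(\tfrac\ell8)\,T(c+\tfrac{7\ell}8,c+\tfrac\ell8)\,T_0(\tfrac\ell8)
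=\diag\big(e^{i\sigma_0},e^{i\sigma_1+i\ell(p_0+p_1)}\big)+O(\ell^{-1/5}).
\]
The propagators between points of the middle part have norm at most $2$.
\end{Le}

\begin{proof}
The potential outside the middle part has an exponentially small effect on
$\mathcal N$, so we may disregard it. In the last term of \eqref{open}, replace
$\mathcal G$ by the diagonal kernel $e^{-q_n|r-r'|}/2q_n$, replace $u_o(r')$ by
the free solution with the same data at $r$, and replace $V_1(r')$ by
$2vg(s)\cos(\phi(r)+\phi'(r)(r'-r))$. The error is $O(v^3+v/\ell)|A|$. The
diagonal kernel is even, so its Fourier transform is real. Moreover, the channels
$0$ and $1$ have different closed neighbors. Hence, up to this error,
\[
A_n'=ip_nA_n+iv(X_1A)_n+iv^2(X_2A)_n ,
\]
where the $(X_jA)_n$ are sums of terms $\beta e^{il\phi}A_{n'}$ and
$\beta e^{il\phi}\bar A_{n'}$. The coefficients $\beta(s,k)$ are \emph{real},
smooth, and supported in the support of $g$. In $X_1$ one has $n'\ne n$ and
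$l=\pm1$; in $X_2$ one has $n'=n$ and $l\in\{0,\pm2\}$.

If $\Theta=l\phi'+p_{n'}-p_n$ stays away from zero, the term
$iv^j\beta e^{il\phi}A_{n'}$ is removed by the substitution
$A_n\to A_n+v^j\beta\Theta^{-1}e^{il\phi}A_{n'}$. The same holds for
$\bar A_{n'}$, with $-p_{n'}$ in place of $p_{n'}$. These substitutions have real
coefficients and are the identity off the support of $g$. Up to
$O(v^3+v/\ell)$, those of order $v$ only create new terms of the same form as
$iv^2X_2$. We remove the terms of order $v$, and then those of order $v^2$. Only
four terms resist: $e^{-i\phi}A_1$ in the first equation, $e^{i\phi}A_0$ in the
second, and the two terms $A_n$ with $l=0$. For the transformed vector
$w=(A_0,e^{-i\phi}A_1)$, we obtain
\[
w'=i\mathsf Hw+O(v^3+v/\ell)|w|,\qquad
\mathsf H=\begin{pmatrix}p_0+v^2b_0&-\gamma vg\\-\gamma vg&p_1-\phi'+v^2b_1\end{pmatrix},
\]
with smooth real functions $b_n(s,k)$. The flow of $i\mathsf H$ is unitary, and
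the remainder has integral $O(\ell^{-1/5})$. This proves the bound on the norms.

We now use the adiabatic argument of \cite{Ka}. The eigenvalues
$\la_+>\la_-$ of $\mathsf H$ have a gap comparable to $\Gamma=|\Delta|+v$. The
angle $\vartheta$ of the eigenvectors satisfies
$|\vartheta'|\lesssim v\ell^{-1}\Gamma^{-2}$ and
$|\vartheta''|\lesssim v\ell^{-2}\Gamma^{-3}$. In the basis of eigenvectors, the
two components are coupled only through $\vartheta'$. One integration by parts
against $\exp(\pm i\int(\la_+-\la_-))$ bounds the effect of this coupling by
\[
C\sup\frac{|\vartheta'|}\Gamma+C\int\Big(\frac{|\vartheta''|}\Gamma
+\frac{|\vartheta'|}{\ell\Gamma^2}+\frac{\vartheta'^2}\Gamma\Big)dr
\lesssim\frac1{\ell v^2}=\ell^{-1/5}.
\]
At both ends, $\la_+$ corresponds to channel $0$. So, up to $O(\ell^{-1/5})$, the
matrix in the statement is diagonal. Up to terms independent of $k$, its phases
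are $\int_c^{c+\ell}\la_\pm dr$.

By first-order perturbation theory, $\partial_k\la_+$ equals $p_0'$ where
$\Delta>0$ and $p_1'$ where $\Delta<0$, with an error $O(v+v^2\Gamma^{-2})$.
Since $s_+-s_-=t$,
\[
\partial_k\int\la_+\,dr=\ell\big((1-t)p_0'+tp_1'\big)+O(v\ell)=O(\ell^{3/5}),
\]
by the definition of $t$. Taking the trace of $\mathsf H$, we also get
$\partial_k\int\la_-dr=\ell(p_0'+p_1')+O(\ell^{3/5})$. This gives functions
$\sigma_n$ with Lipschitz constant $O(\ell^{3/5})$. Mollifying them at the scale
$\ell^{-4/5}$ changes them by $O(\ell^{-1/5})$ and yields the stated bounds.
\end{proof}

\subsection{Pulses}
Let $f=(f_0,f_1)$ be a pair of complex functions in $C_0^\infty(I)$, with
$\|f\|_\infty$ small. We call $f$ \emph{slow at scale $\ell$} if the $i$-th
derivatives of $f_0$, and those of either $f_1$ or $e^{-i\ell(p_0+p_1)}f_1$, are
bounded by $C_i\ell^{6+0.999i}$ for all $i$. Define real functions $G_0,G_1$ on
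$\R$, with Fourier transforms $\hat G(\xi)=\int Ge^{-i\xi r}dr$ supported in
$\pm2p_0(I)$ and $\pm\omega(I)$ respectively, by
\[
\hat G_0(2p_0(k))=f_0(k),\qquad\hat G_1(\omega(k))=if_1(k)/\gamma(k).
\]
Integrate by parts in $k$, using $|p_0'+p_1'|\le\omega'/20$. This shows that
$G_0$, $G_1$ and their derivatives are $O(|r|^{-N})$ for $|r|\ge\ell/10$ and
every $N$. Let $\chi_\ell$ be a dilated smooth cut-off, equal to $1$ for
$|r|\le\ell/10$ and supported in $|r|<\ell/8$. We say that there is a
\emph{pulse $f$ of scale $\ell$} at $c$ if
\[
V_0(c+r)=(\chi_\ell G_0)'(r),\qquad V_1(c+r)=\chi_\ell G_1(r)\qquad
\text{for }|r|\le\ell/5 .
\]
Every derivative of these functions is $O(\|f\|_\infty)$, both in $L^2$ and in
$L^\infty$. We call $[c-\ell/8,c+\ell/8]$ the window of the pulse, and we put
\[
S_fA=(A_0+f_0\bar A_0-\bar f_1A_1,\ A_1+f_1A_0).
\]

\begin{Le}\label{L33}
Let $\ell$ be large, let $f$ be slow at scale $\ell$, and divide $I$ into cells
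of length at most $1/\ell$. There is a function $Q\ge0$, constant on each cell
and independent of the potential outside the pulse, with
$\int_IQ\lesssim\|f\|_\infty^2\log\ell+\ell^{-1}$ and the following property. On
each closed cell where $Q\le\ell^{-1/100}$,
\[
\big|T_0(-\tfrac\ell8)\,T(c+\tfrac\ell8,c-\tfrac\ell8)\,T_0(-\tfrac\ell8)-S_f\big|\le3Q,
\]
and the propagators between points of the window have norm at most $2$.
\end{Le}

\begin{proof}
We use a dyadic argument in the spirit of Christ and Kiselev \cite{CK}. Translate
$c$ to $0$. The vector $T_0(-r)A$ solves a system with coefficient
$\mathcal M+\tilde{\mathcal N}$, where $|\tilde{\mathcal N}|=|\mathcal N|$. Up to
smooth factors depending on $k$, the entries of $\mathcal M$ are
\[
V_0,\qquad V_0e^{-2ip_nr},\qquad V_1e^{\pm i\omega r},\qquad V_1e^{-i(p_0+p_1)r}.
\]
By the choice of $G_0$ and $G_1$, and because the frequency ranges are disjoint,
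$\mathrm{Id}+\int\mathcal M\,dr=S_f+O(\ell^{-1})$.

Bisect the window repeatedly, down to intervals of length between $1$ and $2$.
This gives $O(\log\ell)$ levels of intervals $J$. Let $F_J=\int_J\mathcal M\,dr$.
For each level,
\[
\int_I\sum_J\big(|F_J|^2+\ell^{-2}|\partial_kF_J|^2\big)dk\lesssim\|f\|_\infty^2 .
\]
For the oscillating entries this is Plancherel's theorem, since their frequencies
have non-vanishing derivatives. For the entry $V_0$, it follows from
$\sum|\chi_\ell G_0|^2\lesssim\|\chi_\ell G_0\|_{H^1}^2$, the sum being over the
endpoints of the intervals. Let $Q$ be $C(\|f\|_\infty^2+\ell^{-1})$ plus the sum,
over the intervals of all levels, of the supremum of $|F_J|^2$ on the cell. The
Sobolev inequality on each cell gives the bound on $\int Q$.

Write the propagator across $J$ as $W_J=\mathrm{Id}+F_J+R_J$. Let $\varrho_i$ be
the sum of the $|R_J|$ at level $i$, level $0$ being the finest. By \eqref{N},
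$\varrho_0\le C(\|f\|_\infty^2+\ell^{-1})$. If $J$ has the halves $J'$ and $J''$,
then
\[
R_J=R_{J'}+R_{J''}+(W_{J''}-\mathrm{Id})(W_{J'}-\mathrm{Id}).
\]
Hence $\varrho_{i+1}\le\varrho_i+\varrho_i^2+\sum_{\text{level }i}|F_J|^2$. As
$Q\log\ell$ is small, induction gives $\varrho_i\le2Q$ for all $i$, and the first
claim follows. Any subinterval of the window is a union of $O(\log\ell)$
intervals $J$, for which $W_J=\mathrm{Id}+O(\sqrt Q)$, and of two pieces of
length at most $2$. This gives the second claim.
\end{proof}

\subsection{The induction}
On $(0,3]$, we take $u_1=0$ and let $u_0$ be the solution that behaves like a
multiple of $r^{3/2}$ at the origin. We normalize it so that
$A(3)=e^{i\theta_0(k)}\be$, where $\be=(1,0)$ and $\theta_0$ is smooth and real.
Let $K_0$ be a non-degenerate closed interval in the interior of $I$. Put
\[
\kappa=\tfrac1{400},\qquad L_{j+1}=4L_j^{1+\kappa},\qquad r_0=3,\qquad\alpha_0=1,
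\]
with $L_0$ large. At step $j$, we shall have the following objects:
\begin{itemize}
\item the potential $V$ on $[3,r_j]$, with $r_j\le L_j$;
\item a set $K_j\subset K_0$, which is a union of at most $L_j$ closed intervals;
\item a number $\alpha_j\in[L_j^{-3},L_0/L_j]$;
\item a real function $\theta_j$ on $I$ with
$|\partial_k^i\theta_j|\le C_iL_j^{9i/10}$ for $i\ge1$, the $C_i$ being
independent of $j$.
\end{itemize}
For $k\in K_j$, and for \emph{every} extension of $V$ that vanishes on
$[r_j,r_j+L_j/8]$, they will satisfy:
\begin{itemize}
\item[(a)] $A(r_j)=\alpha_je^{i\theta_j}(\be+e)$ with $|e|\le L_j^{-1/40}$;
\item[(b)] $[3,r_j]$ is divided into consecutive blocks. The forward propagators
within a block have norm at most $2$. The product of the numbers
$\max(1,|T_B|)$, where $T_B$ is the propagator across the block $B$, is at most
$L_j^3$.
\end{itemize}
All this holds for $j=0$. Assume that it holds for $j$, and write $L=L_j$.

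By (b), $|T(r,r')|\le4w(r)/w(r')$ for $3\le r'\le r\le r_j$, where $w(r)\le L^3$
is the product in (b) taken over the blocks contained in $[3,r]$. Duhamel's
formula and Lemma~\ref{L31} then give
\begin{equation}\label{der}
|\partial_k^ie|\le C_iL^{6+i}\quad\text{on }K_j .
\end{equation}
They also show that $e$ depends on the extension only through a term
$O(e^{-L/40})$. From now on, $e$ refers to the extension by zero. Set
\[
\ell=L^{1+\kappa},\qquad\ell'=L^{19/20},\qquad n=\lfloor L^{1/20}\rfloor,\qquad
\eta=\frac{\log L}{200\,n}.
\]
Starting at $r_j$, we place end to end two cycles of length $\ell$, and then $n$
cycles of length $\ell'$. They end at a point $r_{j+1}\in[2\ell,L_{j+1}]$. We add
the following pulses; elsewhere, $V=0$.

\smallskip\noindent\emph{The correcting pulse.} It has scale $\ell$ and is
located at $r_j+\ell$. With $\sigma_0,\sigma_1$ corresponding to the length
$\ell$, let
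\[
\theta=\theta_j+\sigma_0,\qquad
\tilde e=\big(e_0,\ e^{i(\sigma_1-\sigma_0)+i\ell(p_0+p_1)}e_1\big),\qquad
f=-\psi_j\,(e^{2i\theta}\tilde e_0,\ \tilde e_1).
\]
Here $0\le\psi_j\le1$ is supported in $K_j$ and has derivatives
$O(L^{(1+\kappa/2)i})$. It equals $1$ on the set $K_j'$ of the points at distance
at least $L^{-1-\kappa/2}$ from the complement of $K_j$. By \eqref{der}, $f$ is
slow at scale $\ell$. On $K_j'$,
\begin{equation}\label{corr}
S_f\,e^{i\theta}(\be+\tilde e)=e^{i\theta}\be+O(L^{-1/20}).
\end{equation}

\smallskip\noindent\emph{The damping pulses.} There is one of scale $\ell'$ at the
left end of each short cycle. Let $\theta$ be the sum of $\theta_j$ and of the
phases $\sigma_0$ of all the cycles between $r_j$ and this point. We take
$f=(-\eta\psi e^{2i\theta},0)$, where $\psi\in C_0^\infty(I)$ is fixed and equals
$1$ on $K_0$. The phases $\sigma_0$ of the present step have $i$-th derivatives
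of total size $O(L^{0.81i})$. So $f$ is slow at scale $\ell'$. On $K_0$,
\begin{equation}\label{damp}
|S_f|=1+\eta,\qquad S_f\,e^{i\theta}\be=(1-\eta)e^{i\theta}\be .
\end{equation}

\smallskip
Let $\theta_{j+1}$ be the sum of $\theta_j$ and of all $n+2$ phases $\sigma_0$,
and let $\alpha_{j+1}=(1-\eta)^n\alpha_j$. Since
$\frac12L^{-1/200}\le(1-\eta)^n\le L^{-1/200}$, the number $\alpha_{j+1}$
satisfies the required bounds. So does $\theta_{j+1}$, provided that the $C_i$
were chosen at least as large as those of Lemma~\ref{L32}.

Divide $I$ into at most $2\ell$ cells of length at most $1/\ell$. Let $Q_\Sigma$
be the sum of the functions $Q$ of the $n+1$ pulses. Then
\[
\int_IQ_\Sigma\lesssim(L^{-1/20}+n\eta^2)\log L+n/\ell'\lesssim L^{-1/20}\log^3L .
\]
Let $K_{j+1}$ be the part of $K_j'$ that is covered by the closed cells on which
$Q_\Sigma\le L^{-9/200}$. It consists of at most $L+2\ell\le L_{j+1}$ intervals,
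and
\begin{equation}\label{meas}
|K_j\setminus K_{j+1}|\lesssim L^{-\kappa/2}+L^{-1/200}\log^3L .
\end{equation}

Let $k\in K_{j+1}$, and extend $V$ beyond $r_{j+1}$ in any way. The propagator
$T(r_{j+1},r_j)$ is exactly the product of the matrices estimated in
Lemmas~\ref{L32} and \ref{L33}. The sum of their error terms is
\[
O(Q_\Sigma+\ell^{-1/5}+n\ell'^{-1/5})=O(L^{-9/200}).
\]
The principal terms of the cycles are unitary, and each maps $e^{i\theta}\be$ to
$e^{i(\theta+\sigma_0)}\be$. By (a), \eqref{corr} and \eqref{damp},
\[
A(r_{j+1})=\alpha_j\Big((1-\eta)^ne^{i\theta_{j+1}}\be
+O\big((1+\eta)^nL^{-9/200}\big)\Big).
\]
The relative error is $O(L^{-7/200})$, which is less than $L_{j+1}^{-1/40}$. This
is (a). As new blocks we take the middle parts of the cycles, the windows of the
pulses, and the remaining intervals, on which $V=0$. They multiply the product in
(b) by at most $2(1+\eta)^n\le2L^{1/200}\le(L_{j+1}/L)^3$. This is (b), and the
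induction is complete. We have also obtained
\begin{equation}\label{amp}
|A(r)|\lesssim L_j^{1/200}\alpha_j\le L_0L_j^{-1+1/200},\qquad r_j\le r\le r_{j+1}.
\end{equation}

\subsection{Conclusion}
On $[r_j,r_{j+1}]$, every derivative of $V$ is $O(L_j^{-1/40})$, hence
$O(r^{-1/50})$. If $L_0$ is large, $V_0$ and $V_1$ are thus bounded by
$\delta_0$, and $\er$ has the properties listed in Theorem~\ref{T2}. By
\eqref{meas}, the compact set $K=\bigcap K_j$ then has positive measure.

The final potential is one of the allowed extensions at every step. By
\eqref{amp} and $r_{j+1}\le4L_j^{1+\kappa}$, the function $u_o(\cdot,k)$ is
bounded in $L^2(0,\infty)$, uniformly for $k\in K$. The same is then true of
$u_c=-\mathcal G\mathcal V_{co}u_o$. For $\varpi\in L^2(K)$, set
\[
E=r^{-1/2}\be_\varphi\int_K\varpi(k)\sum_nu_n(r,k)e^{i(k-n)y}\,dk .
\]
By Plancherel's theorem in $y$, the map $\varpi\mapsto E$ is bounded and
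injective from $L^2(K)$ into $L^2(\R^3;\C^3)$. Near the axis, each $r^{-1/2}u_n$
is a multiple of a Bessel function of order one that is regular at $0$. So
$-\Delta E=\er E$ holds in the sense of distributions on all of $\R^3$, and
$E\in H^2$. As $\dv E=\dv(\er E)=0$, the pair $(E,-i\curl E)$ belongs to the
domain of $M$ and is an eigenvector for the eigenvalue $1$. This proves
Theorem~\ref{T2}.\qed

\end{document}
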